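# Gabor g-frames: the optimal number of coefficients and the exact range of weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skrettingland proved that a sufficiently regular Gabor g-frame over a lattice Λ gives equivalent norms on modulation spaces. His theorem uses a whole $L^2$ function at each lattice point. We show that $\lfloor|\Lambda|\rfloor+1$ scalar coordinates of that function suffice, and that fewer never do. We also characterize the operators for which the norm equivalence holds, for arbitrary submultiplicative weights, irregular sets and exponents below 1. The tools are a lower-bound Marcus–Spielman–Srivastava theorem for symmetric systems and a Wiener lemma without the GRS condition.

## 1. Introduction

### Setting

Put $n=2d$ and $\pi(x,\omega)f(t)=e^{2\pi i\omega\cdot t}f(t-x)$. Let $\phi$ be the normalized Gaussian, $\phi_z=\pi(z)\phi$, and $Vf(z)=\langle f,\phi_z\rangle$.

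Throughout, $v\ge1$ is a continuous, even, submultiplicative weight on $\mathbb R^n$. It is a *GRS weight* if $v(kz)^{1/k}\to1$ for every $z$. A weight $m$ is *$v$-moderate* if $m(z+w)\lesssim v(w)m(z)$. The space $M^p_m$ consists of the $f\in M^\infty_{1/v}=(M^1_v)'$ with $\|f\|_{M^p_m}=\|mVf\|_{L^p}<\infty$; see [13]. The covolume of a lattice Λ is $|\Lambda|$.

For a bounded operator $S$ on $L^2(\mathbb R^d)$, put $\alpha_\lambda(S)=\pi(\lambda)S\pi(\lambda)^*$. We say that $S$ generates a *Gabor g-frame* over Λ if $\sum_{\lambda\in\Lambda}\|\alpha_\lambda(S)f\|_2^2\asymp\|f\|_2^2$.

The theorem we improve is [23, Corollary 7.7]. Suppose that Λ is a lattice, $v$ is a GRS weight, the kernel of $S$ lies in $M^1_{v\otimes v}$, and $S$ generates a Gabor g-frame. Then, for $1\le p\le\infty$ and $v$-moderate $m$,

$$\|f\|_{M^p_m}\asymp\Big(\sum_{\lambda\in\Lambda}\|\alpha_\lambda(S)f\|_2^p\,m(\lambda)^p\Big)^{1/p}.\tag{1}$$

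### Previously known results

*Windows, sets and weights.* After [24], the operator windows admissible for the continuous analogue of (1) were characterized by Guo–Zhao [16] and Dörfler–Luef–McNulty–Skrettingland [10]. The latter paper also treats lattices, with polynomial weights. Köhldorfer–Balazs [17] treat irregular Gabor g-frames with polynomial localization. These discrete results rest on Wiener lemmas that need the GRS condition.

*Number of coefficients.* Finitely many singular vectors of $S$ suffice in (1), with no bound on their number ([9], [23, Proposition 7.11]). For localization operators, Dörfler–Romero [11] use a number of eigenfunctions per tile that is an unspecified multiple of its area. Balan–Casazza–Landau [1] and Bownik–van Velthoven [5] find subframes of almost critical Beurling density. This controls the number of coefficients only on average.

*Selector theorems.* Selection with a constraint at each point is provided by [18] and its descendants [2, 4, 7]. These do not reach the threshold given by counting dimensions. For example, [3] splits a Parseval frame into two frames when the squared norms stay below $1/4$, and into two Riesz sequences when they stay above $3/4$. The counting threshold is $1/2$ in both cases.

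### New results

Fix $0<r\le1$. Let $\mathcal W^r_v$ be the class of bounded operators $S$ such that

$$\Theta_S(z):=\|S\phi_z\|_2\quad\text{satisfies}\quad v\,\Theta_S\in L^r(\mathbb R^n).$$

For $r=1$ this is, up to adjoints, the class of [10, 16]. It contains the class of [23], by the rank-one expansion in [23, Proposition 4.1]. Its elements extend to $M^\infty_{1/v}$ by $Sf=\int Vf(z)\,S\phi_z\,dz$. In norm equivalences on $M^\infty_{1/v}$, both sides may be infinite.

**Theorem A.** *Let Λ be a lattice and $N=\lfloor|\Lambda|\rfloor+1$. Let $v$ be a GRS weight, and let $S\in\mathcal W^r_v$ generate a Gabor g-frame over Λ.*

*(a) For every orthonormal basis $(\xi_j)$ of $L^2$ there are sets $J_\lambda\subset\mathbb N$ with $\#J_\lambda\le N$, periodic in λ, such that*

$$\|f\|_{M^p_m}\asymp\Big(\sum_{\lambda\in\Lambda}\sum_{j\in J_\lambda}|\langle\alpha_\lambda(S)f,\pi(\lambda)\xi_j\rangle|^p\,m(\lambda)^p\Big)^{1/p}$$

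*for all $r\le p\le\infty$, all $v$-moderate $m$ and all $f\in M^\infty_{1/v}$. The equivalence (1) holds in the same range.*

*(b) The number $N$ is optimal for every such $S$. If $B_\lambda$ are contractions of rank at most $N-1$, then $\sum_\lambda\|B_\lambda\alpha_\lambda(S)f\|_2^2\gtrsim\|f\|_2^2$ fails.*

Thus one scalar per point suffices whenever $|\Lambda|<1$. For the localization operator of a bounded lattice tile Ω, we get a frame with $\lfloor|\Omega|\rfloor+1$ eigenfunctions per tile, not necessarily the leading ones.

The dependence of $J_\lambda$ on λ is unavoidable. A multi-window Gabor frame over $\mathbb Z^{2d}$ with fixed $M^1$ windows needs $d+1$ windows (see [6, 8, 12]), whereas Theorem A uses two at each point.

The second theorem removes the lattice and GRS hypotheses from (1). Put $e_a(z)=e^{a\cdot z}$ and

$$K_v=\{a\in\mathbb R^n: e_a\le v\}.$$

This set is compact and contains $0$. It equals $\{0\}$ if $v$ is GRS.

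**Theorem B.** *Let $v$ be any weight as above.*

*(a) Let $\Lambda\subset\mathbb R^n$ be relatively separated and relatively dense, and let $S$ be bounded on $L^2$. The following are equivalent.*

1. *The equivalence (1) holds for all $r\le p\le\infty$, all $v$-moderate $m$ and all $f\in L^2\cap M^p_m$.*
2. *$S\in\mathcal W^r_v$, and for each $a\in K_v$ there is $c_a>0$ with*
$$\sum_{\lambda\in\Lambda}\|\alpha_\lambda(S)f\|_2^2\,e^{2a\cdot\lambda}\ge c_a\|f\|^2_{M^2_{e_a}}\qquad(f\in L^2\cap M^2_{e_a}).$$

*In that case (1) holds for all $f\in M^\infty_{1/v}$.*

*(b) If $v$ is not GRS, then over every lattice some finite-rank $S\in\mathcal W^r_v$ generates a Gabor g-frame and violates (1).*

For example, take $S=\phi\otimes\phi$. Multiplying the Bargmann transform by an exponential reduces every $a$ to $a=0$. So every Gaussian Gabor frame satisfies (1) for all moderate weights, including exponential ones.

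Theorem A rests on a selection theorem that needs no regularity. Write $[M]=\{1,\dots,M\}$.

**Theorem C.** *Let Λ be a lattice and $g_1,\dots,g_M\in L^2$. Suppose $\{\pi(\lambda)g_j\}$ is a frame with lower bound $A$. For every integer $N>|\Lambda|$ there are $J_\lambda\subset[M]$ with $\#J_\lambda\le N$ such that $\{\pi(\lambda)g_j:j\in J_\lambda\}$ is a frame with lower bound*

$$\frac AM\Big(1-\sqrt{|\Lambda|/N}\Big)^2.$$

The same argument gives the optimal Weaver and Feichtinger thresholds for lattice systems.

**Corollary D.** *Let $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ be a lattice Gabor frame with $g\in L^2$, and let $M\ge2$.*

- *If $M|\Lambda|<1$, it can be partitioned into $M$ frames.*
- *If $M|\Lambda|>1$, it can be partitioned into $M$ Riesz sequences.*

*Each conclusion is false under the opposite strict inequality. The same holds for $\{e^{2\pi ik\cdot x}\}_{k\in\mathbb Z^d}$ in $L^2(E)$, where $E\subset[0,1]^d$ has positive measure, with $|E|$ in place of $|\Lambda|$.*

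## 2. The smallest root under a transitive symmetry

Marcus, Spielman and Srivastava [18] proved the upper bound $(1+\sqrt\varepsilon)^2$ for sums of independent rank-one matrices. We prove the matching lower bound under a symmetry assumption. The identically distributed case goes back to [19].

**Lemma 1.** *Let $u_1,\dots,u_m$ be independent, finitely supported random vectors in $\mathbb C^D$. Put $A_i=\mathbb E\,u_iu_i^*$, and assume $\sum A_i=I$ and $0<\varepsilon:=D/m<1$. Suppose that $p(z)=\det(\sum z_iA_i)$ is invariant under a transitive group of permutations of the variables. Then, with positive probability,*

$$\sum_i u_iu_i^*\ge(1-\sqrt\varepsilon)^2I.$$

*Proof.* We use three published facts.

- The polynomial $p$ is real stable, and $1-\partial_i$ preserves real stability. Fixing all but one variable of a real stable polynomial at real values gives a real-rooted or zero polynomial [18, §3].
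- The polynomial $\mu(x)=\mathbb E\det(xI-\sum u_iu_i^*)$ is real-rooted and equals $\big[\prod_i(1-\partial_i)p\big](x,\dots,x)$ [18, Theorem 4.1, Corollary 4.4].
- For some outcome, the least eigenvalue of $\sum u_iu_i^*$ is at least the least root $x_{\min}$ of μ ([18, Theorem 4.5], [19, Theorem 2.7]).

So it suffices to bound $x_{\min}$. For $j=0,1,2$ put

$$F_j(x)=\Big[\partial_i^{\,j}\prod_{l\ne i}(1-\partial_l)p\Big](x,\dots,x).$$

By transitivity, $F_j$ does not depend on $i$. Hence

$$\mu=F_0-F_1,\qquad \mu'=m(F_1-F_2),\qquad x\mu'=D\mu+mF_1.\tag{2}$$

For the last identity, expand $\mu=\sum_{T\subset[m]}(-1)^{|T|}(\partial^Tp)(x,\dots,x)$. The term indexed by $T$ is homogeneous of degree $D-|T|$, and the terms with $i\in T$ sum to $-F_1$.

A real-rooted polynomial $h$ satisfies Laguerre's inequality $hh''\le(h')^2$ on $\mathbb R$, because $(h'/h)'\le0$. Applying this in the variable $z_i$ gives

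$$F_0F_2\le F_1^2.\tag{3}$$

On $(-\infty,x_{\min})$ the function $g=-\mu'/(m\mu)$ increases continuously from $0$ to $\infty$. Put $a=\varepsilon+xg$. By (2),

$$F_1/\mu=-a,\qquad F_0/\mu=1-a,\qquad F_2/\mu=g-a.$$

So (3) reads $(1-a)(g-a)\le a^2$, that is,

$$\frac g{1+g}\le\varepsilon+xg.$$

Choose $x<x_{\min}$ with $g(x)=\sqrt\varepsilon/(1-\sqrt\varepsilon)$. Then $x\ge(\sqrt\varepsilon-\varepsilon)/g(x)=(1-\sqrt\varepsilon)^2$. ∎

## 3. Selection on lattices

Let $b$ be a real bilinear form on $\mathbb Z^n$. Let $P$ be an orthogonal projection on $\ell^2(\mathbb Z^n\times[M])$ whose $M\times M$ blocks satisfy

$$P(k+s,l+s)=e^{2\pi i\,b(s,k-l)}P(k,l).\tag{4}$$

Put $\tau=\operatorname{tr}P(0,0)$. Let $N$ be an integer with $0<\tau<N$, and put $c=M^{-1}(1-\sqrt{\tau/N})^2$.

A *selection* is a set $J\subset\mathbb Z^n\times[M]$ whose fibres $J_k$ have at most $N$ elements. Call it *good* if $P1_JP\ge cP$. Equivalently,

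$$\|1_{J^c}P1_{J^c}\|\le1-c.\tag{5}$$

By (4), translates of good selections are good.

**Proposition 2.** *Good selections exist. For every $R$ there is a periodic selection that agrees, on each cube of side $R$, with some good selection.*

*Proof.* Truncating $P$ would destroy the symmetry needed in Lemma 1. We instead approximate $P$ by symmetric projections on finite tori.

*Step 1: finite models.* Let $G=(\mathbb Z/L\mathbb Z)^n$. Round the coefficients of $b$ to the nearest multiples of $1/L$, obtaining $b_L$. For $s\in G$ define a unitary on $\ell^2(G;\mathbb C^M)$ by

$$(W_sx)(k+s)=e^{2\pi i\,b_L(s,k)}x(k).$$

Then $(W_sXW_s^*)(k+s,l+s)=e^{2\pi i\,b_L(s,k-l)}X(k,l)$. Thus conjugation by $W_s$ is an action of $G$.

Let $Q=\{0,\dots,\lfloor\sqrt L\rfloor\}^n$. Regard $P_Q=1_QP1_Q$ as a matrix on $G$, and put

$$\Gamma_L=\frac1{\#Q}\sum_{s\in G}W_sP_QW_s^*.$$

This matrix commutes with every $W_s$. Since $0\le P_Q\le1_Q$, we have $0\le\Gamma_L\le I$. For fixed $k,l\in\mathbb Z^n$ and large $L$, (4) gives

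$$\Gamma_L(k,l)=\frac1{\#Q}\sum_{s\in\mathbb Z^n:\ k-s,\,l-s\in Q}e^{2\pi i(b_L-b)(s,k-l)}P(k,l).$$

The sum has $(1-o(1))\#Q$ terms, and each exponent is $O(L^{-1/2})$. Hence $\Gamma_L(k,l)\to P(k,l)$.

By invariance,

$$0\le L^{-n}\operatorname{tr}(\Gamma_L-\Gamma_L^2)=\operatorname{tr}\Gamma_L(0,0)-\sum_{l\in G}\|\Gamma_L(0,l)\|_{HS}^2.$$

This tends to $0$ by Fatou's lemma, because $\sum_l\|P(0,l)\|_{HS}^2=\tau$.

Let $P_L=1_{(1/2,1]}(\Gamma_L)$. This projection commutes with every $W_s$. Since $|1_{(1/2,1]}(t)-t|^2\le t(1-t)$ on $[0,1]$, for every $k$ we have

$$\sum_l\|(P_L-\Gamma_L)(k,l)\|_{HS}^2=L^{-n}\operatorname{tr}(P_L-\Gamma_L)^2\to0.$$

So $P_L\to P$ entrywise. In particular, $\tau_L:=\operatorname{tr}P_L(0,0)\to\tau$.

*Step 2: finite selections.* For $(k,i)\in G\times[N]$, let $u_{k,i}=\sqrt{M/N}\,P_L\delta_{(k,j)}$, where $j\in[M]$ is chosen uniformly and independently. The covariances $N^{-1}P_L1_{\{k\}\times[M]}P_L$ sum to the identity on $\operatorname{ran}P_L$, which has dimension $\tau_LL^n$.

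Conjugation by $W_s$ translates the index $k$, and the covariances do not depend on $i$. So Lemma 1 applies for large $L$, with $\varepsilon=\tau_L/N$.

Let $J^L$ be the set of pairs $(k,j)$ chosen in the resulting outcome. Each pair is chosen at most $N$ times, so

$$P_L1_{J^L}P_L\ge c_LP_L,\qquad c_L=M^{-1}\big(1-\sqrt{\tau_L/N}\big)^2\to c.$$

Every translate of $J^L$ satisfies the same inequality. Extend $J^L$ periodically to $\mathbb Z^n$.

*Step 3: limits.* The space of selections is compact under pointwise convergence. Let $J$ be a limit of translates of $J^L$ along a sequence $L\to\infty$. If $x$ is finitely supported in $J^c$, then along this sequence

$$\langle Px,x\rangle=\lim\langle P_Lx,x\rangle\le(1-c)\|x\|^2.$$

Thus $J$ is good, by (5).

Finally, suppose that for infinitely many $L$ there is a cube of side $R$ on which $J^L$ agrees with no good selection. Translate these cubes to the origin and pass to a limit. The limit is good, which is a contradiction. ∎

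**Proof of Theorem C.** Write $\Lambda=B\mathbb Z^n$. The frame operator $\mathfrak S$ commutes with $\pi(\Lambda)$, so the windows $h_j=\mathfrak S^{-1/2}g_j$ generate a Parseval frame. Its Gram matrix

$$P(k,l)_{ij}=\langle\pi(Bl)h_j,\pi(Bk)h_i\rangle$$

is a projection. It satisfies (4), because $\pi(Bs)\pi(Bk)=e^{2\pi i\,b(s,k)}\pi(B(s+k))$ for a real bilinear form $b$.

Integrating $1=\sum_{\lambda,j}|Vh_j(z-\lambda)|^2$ over a fundamental domain gives $\tau=\sum_j\|h_j\|_2^2=|\Lambda|$. For a good selection $J$,

$$\sum_\lambda\sum_{j\in J_\lambda}|\langle f,\pi(\lambda)h_j\rangle|^2\ge c\|f\|_2^2.$$

Replacing $f$ by $\mathfrak S^{1/2}f$ shows that *every* good selection gives the lower bound $cA$ for the windows $g_j$. ∎

**Proof of Corollary D.** Let $P_0$ be the Gram projection of the canonical Parseval frame, or of the exponentials. It satisfies (4), and its diagonal entries equal $\tau_0=|\Lambda|$ or $\tau_0=|E|$.

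If $M\tau_0<1$, apply Proposition 2 to $P_0\otimes I_M$ with $N=1$. The $M$ sets $\{k:j\in J_k\}$ are disjoint, and each indexes a frame. Add any unused indices to the first set.

Suppose $M\tau_0>1$. We may assume $\tau_0<1$, since otherwise $P_0=I$. Apply Proposition 2 to $(I-P_0)\otimes I_M$ with $N=M-1>M(1-\tau_0)$. Choose $j(k)\notin J_k$ for each $k$. By (5), the compression of $P_0$ to each set $\{k:j(k)=j\}$ is at least $cI$. So these sets index Riesz sequences.

For sharpness, let $Q$ be a large cube and $X=1_QP_01_Q$. Then

$$\operatorname{tr}(X-X^2)=\sum_{k\in Q,\,l\notin Q}|P_0(0,l-k)|^2=o(\#Q).$$

For $\delta>0$, the number of eigenvalues of $X$ in $[\delta,1]$ is at most $\operatorname{tr}X+\delta^{-1}\operatorname{tr}(X-X^2)$. Hence a Riesz subsequence has at most $(\tau_0+o(1))\#Q$ indices in $Q$.

The complement of a subframe is a Riesz sequence for $I-P_0$. So a subframe has at least $(\tau_0-o(1))\#Q$ indices in $Q$. Both sharpness claims follow. ∎

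## 4. A Wiener lemma for arbitrary weights

In this section sequences are indexed by $\mathbb Z^n$. Young's inequality gives $\ell^r_v*\ell^p_m\subset\ell^p_m$ for $p\ge r$ and $v$-moderate $m$. If $e_a\le v$ on $\mathbb Z^n$, then $e_a(z)^k\lesssim v(kz)\le v(z)^k$ for all $z\in\mathbb R^n$ and $k\in\mathbb N$, so $a\in K_v$.

Let $A=(A_{kl})$ be a matrix of operators $A_{kl}:X_l\to Y_k$ between Banach spaces. For a vector-valued sequence $c$, write $|c|(k)=\|c_k\|$.

**Proposition 3.** *Assume $\|A_{kl}\|\le\theta(k-l)$ with $\theta\in\ell^r_v$. Let $1\le q\le\infty$. Suppose that for each $a\in K_v$,*

$$\big\||c|\big\|_{\ell^q_{e_a}}\le C_a\big\||Ac|\big\|_{\ell^q_{e_a}}\qquad\text{for all finitely supported }c.$$

*Then there is a nonnegative $\beta\in\ell^r_v$, depending only on $\theta,v,r$ and $(C_a)$, such that*

$$|c|\le\beta*|Ac|\qquad\text{whenever }|c|\lesssim v.$$

Step 1 below is a form of Sjöstrand's commutator argument [22]; see also [15]. The passage from slowly varying weights to exponentials in Step 2 is familiar from limit operator theory [20].

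*Proof.* Let $D_R=\{k:|k|_\infty\le R\}$, and let $|c|\lesssim v$.

*Step 1.* We claim that for each $a\in K_v$ there are nonnegative $\beta_a,\gamma_a\in\ell^r_v$, independent of $c$, with

$$|c|\le\beta_a*|Ac|+\gamma_a*|c|,\qquad\sum_l\big(\gamma_a(l)e_a(l)\big)^r<\tfrac12.\tag{6}$$

Put $\tilde c=e_ac$ and $\tilde A_{kl}=e_a(k-l)A_{kl}$, so that $\tilde A\tilde c=e_aAc$. For even $R$ define

$$\psi_x(k)=\Big(1-\frac{|k-x|_\infty}R\Big)_+,\qquad U(x)=\big\||\tilde c|\big\|_{\ell^q(x+D_R)},\qquad\eta(l)=e_a(l)\theta(l)\min\Big(1,\frac{|l|_\infty}R\Big).$$

Since $e_a\le v$, dominated convergence gives $\sum\eta^r\to0$ as $R\to\infty$. We have

$$|\psi_x(k-l)-\psi_x(k)|\le\min(1,|l|_\infty/R)\big(1_{x+D_R}(k-l)+1_{x+D_R}(k)\big).$$

Therefore the $\ell^q$ norm of $\tilde A(\psi_x\tilde c)-\psi_x\tilde A\tilde c$ is at most $\sum_l\eta(l)\big(U(x)+U(x-l)\big)$. The hypothesis, applied to $\psi_xc$, gives

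$$\tfrac12\big\||\tilde c|\big\|_{\ell^q(x+D_{R/2})}\le C_a\Big[1_{D_R}*|\tilde A\tilde c|+(\|\eta\|_1\delta_0+\eta)*U\Big](x).$$

The cubes $s+D_{R/2}$ with $s\in\{\pm R/2\}^n$ cover $D_R$. Put $\sigma=2C_a\sum_s\delta_s$ and $\gamma=\sigma*(\|\eta\|_1\delta_0+\eta)$. Then

$$U\le\sigma*1_{D_R}*|\tilde A\tilde c|+\gamma*U,\qquad\sum\gamma^r\le2^{n+1}(2C_a)^r\sum\eta^r.$$

Fix $R$ with $\sum\gamma^r\le1/2$. Then fix an integer $t$ with $2^{-t}\#D_R<1/2$. Iterating $t$ times and using $|\tilde c|\le U\le1_{D_R}*|\tilde c|$, we obtain

$$|\tilde c|\le\Big(\sum_{i=0}^{t-1}\gamma^{*i}*\sigma*1_{D_R}\Big)*|\tilde A\tilde c|+(\gamma^{*t}*1_{D_R})*|\tilde c|.$$

Multiply by $e_{-a}$, which distributes over convolutions. Since $e_{-a}\eta\le\theta$, the resulting kernels lie in $\ell^r_v$. This proves (6).

For $\gamma\in\ell^r_v$, the function $a\mapsto\sum|\gamma e_a|^r$ is continuous on $K_v$. By compactness, there is a finite set $\mathcal F$ of the kernels $\gamma_a$ such that

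$$\min_{\gamma\in\mathcal F}\sum(\gamma e_a)^r<\tfrac12\qquad\text{for every }a\in K_v.\tag{7}$$

Let $\beta_*$ be the sum of the corresponding $\beta_a$. Then $|c|\le\beta_**|Ac|+\gamma*|c|$ for every $\gamma\in\mathcal F$.

*Step 2.* We claim that there is a weight $w\asymp v$ such that for each $k$ some $\gamma^{(k)}\in\mathcal F$ satisfies

$$\sum_l\big(\gamma^{(k)}(l)\,w(k+l)\big)^r\le\tfrac12w(k)^r.\tag{8}$$

Define $\log w_R(k)$ as the average of $\log v$ over $k+D_R$. Then $w_R\asymp v$ for each $R$. The function $\varphi_{R,k}(l)=\log w_R(k+l)-\log w_R(k)$ satisfies $|\varphi_{R,k}|\le\log v$ and

$$|\varphi_{R,k}(l+l')-\varphi_{R,k}(l)-\varphi_{R,k}(l')|\le\log v(l)\,\frac{\#\big((D_R+l')\triangle D_R\big)}{\#D_R}.$$

Suppose that every $w_R$ fails the claim at some point $k_R$. A subsequence of $\varphi_{R,k_R}$ converges pointwise as $R\to\infty$. The limit is additive and bounded by $\log v$, so it has the form $l\mapsto a\cdot l$ with $a\in K_v$. Dominated convergence gives $\sum(\gamma e_a)^r\ge1/2$ for all $\gamma\in\mathcal F$. This contradicts (7).

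*Step 3.* Put $\nu_0=\delta_0$ and $\nu_{i+1}=\sum_k\nu_i(k)\,\delta_k*\gamma^{(k)}$. By (8),

$$\sum(\nu_iw)^r\le2^{-i}w(0)^r.$$

Hence $\sum_i\nu_i\in\ell^r_v$. Estimating $|c|(x-k)$ with the kernel $\gamma^{(k)}$ gives

$$\nu_i*|c|\le\nu_i*\beta_**|Ac|+\nu_{i+1}*|c|.$$

Moreover, $(\nu_i*|c|)(x)\lesssim v(x)\|\nu_i\|_{\ell^1_v}\to0$. So the proposition holds with $\beta=\beta_**\sum_i\nu_i$. ∎

## 5. Proof of Theorem B

Let $Q_k=k+[0,1)^n$ and $u_f(k)=\|Vf\|_{L^2(Q_k)}$. The function $|Vf(z)|e^{\pi|z|^2/2}$ is the modulus of an entire function, the Bargmann transform. Subharmonicity at the origin and covariance give

$$|Vf(z)|^r\lesssim\int_{|y|\le1}|Vf(z+y)|^r\,dy.\tag{9}$$

Consequently $\|f\|_{M^p_m}\asymp\|u_f\|_{\ell^p_m}$ for $r\le p\le\infty$.

The function $\Theta_S=\sup_{\|\xi\|_2=1}|V(S^*\xi)|$ also satisfies (9). Hence

$$\big\|(\sup\nolimits_{Q_k}\Theta_S)_k\big\|_{\ell^r_v}\lesssim\|v\Theta_S\|_{L^r}.\tag{10}$$

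In particular, $\mathcal W^r_v\subset\mathcal W^1_v\subset\mathcal W^1_1$.

Now let Λ be relatively separated and $S\in\mathcal W^r_v$. Let $T_\lambda=B_\lambda S\pi(\lambda)^*$, where $\|B_\lambda\|\le1$. Put

$$t_f(k)=\Big(\sum_{\lambda\in\Lambda\cap Q_k}\|T_\lambda f\|_2^2\Big)^{1/2}.$$

Then $\|t_f\|_{\ell^p_m}\asymp\big\|(\|T_\lambda f\|_2)_\lambda\big\|_{\ell^p_m(\Lambda)}$.

**Proposition 4.**

*(a) We have $t_f\le\theta_0*u_f$, where $\theta_0$ is independent of $(B_\lambda)$ and $\|\theta_0\|_{\ell^r_v}\lesssim\|v\Theta_S\|_{L^r}$.*

*(b) Let $1\le q\le\infty$. Suppose that $\|u_f\|_{\ell^q_{e_a}}\le C_a\|t_f\|_{\ell^q_{e_a}}$ for all $a\in K_v$ and $f\in L^2\cap M^q_{e_a}$. Then*

$$\|f\|_{M^p_m}\asymp\|t_f\|_{\ell^p_m}$$

*for all $r\le p\le\infty$, all $v$-moderate $m$ and all $f\in M^\infty_{1/v}$.*

*(c) Under the hypothesis of (b) there are $C,R$, depending on $(B_\lambda)$ only through $(C_a)$, such that*

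$$|Vf(z)|\le C\max_{|\lambda-z|\le R}\|T_\lambda f\|_2+\tfrac14\|Vf\|_\infty\qquad(f\in L^2,\ z\in\mathbb R^n).\tag{11}$$

*Proof.* Part (a) follows from (10) and $\|T_\lambda f\|_2\le\int|Vf(z)|\,\Theta_S(z-\lambda)\,dz$.

For (b), identify a function $F$ on $\mathbb R^n$ with the sequence $c_l=F|_{Q_l}\in L^2(Q_l)$. Put $\mathcal RF(z)=\int F(y)\langle\phi_y,\phi_z\rangle\,dy$ and

$$(Ac)_k=\Big(\Big(\int F(y)\,T_\lambda\phi_y\,dy\Big)_{\lambda\in\Lambda\cap Q_k},\ (F-\mathcal RF)|_{Q_k}\Big),$$

with the Hilbert direct sum norm. The kernel of $\mathcal R$ has Gaussian decay, while $v$ grows at most exponentially. Together with (10), this shows that $A$ has an envelope $\theta\in\ell^r_v$ independent of $(B_\lambda)$.

Suppose $c$ is finitely supported. Then $f=\int F(y)\phi_y\,dy$ lies in $L^2\cap M^q_{e_a}$, and $Vf=\mathcal RF$. Thus $|c|\le|Ac|+u_f$ and $t_f\le|Ac|$. So Proposition 3 applies, with constants $1+C_a$.

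For $f\in M^\infty_{1/v}$, take $F=Vf$. Then $\mathcal RF=F$, $|c|=u_f\lesssim v$ and $|Ac|=t_f$. Therefore

$$u_f\le\beta*t_f,\qquad\beta\in\ell^r_v.\tag{12}$$

Part (b) follows from (a), (12) and Young's inequality.

For (c), combine (9) with (12) and cut off the tail of β. The tail contributes at most $\frac14\|Vf\|_\infty$ for large $R$, because $\|t_f\|_\infty\lesssim\|Vf\|_\infty$ by (a). ∎

**Proof of Theorem B(a).** Assume condition 2. Apply Proposition 4(b) with $q=2$ and $B_\lambda=\pi(\lambda)$. This gives (1) on all of $M^\infty_{1/v}$.

Conversely, assume condition 1. The lower bounds in condition 2 are special cases, since $e_a$ is $v$-moderate for $a\in K_v$.

Choose a ball $B$ centred at $0$ with $\Lambda+B=\mathbb R^n$. Taking $p=r$, $m=v$ and $f=\phi_z$ gives

$$\sup_{z\in B}\sum_\lambda\Theta_S(z-\lambda)^r\,v(z-\lambda)^r<\infty.$$

Integrate over $B$. The sets $B-\lambda$ cover $\mathbb R^n$, so $S\in\mathcal W^r_v$. ∎

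**Proof of Theorem B(b).** We adapt the classical counterexample to Wiener's lemma for non-GRS weights; see [14]. The function

$$h(z)=\lim_k\frac{\log v(kz)}k=\inf_k\frac{\log v(kz)}k$$

is a nonzero seminorm. Hence $h(\mu)>0$ for some μ in the adjoint lattice of Λ. By definition of that lattice, $\pi(\mu)$ commutes with $\pi(\Lambda)$. Put $t=e^{h(\mu)/2}>1$.

For a large integer $s$, the Gaussian generates a Gabor frame over $s^{-1}\Lambda$ [23, §6]. Let $z_j$ represent the cosets of Λ in $s^{-1}\Lambda$, and let $\xi_j$ be distinct Hermite functions. Then $S_0=\sum_j\xi_j\otimes\phi_{z_j}$ generates a Gabor g-frame over Λ.

Put $S=S_0(I-t\pi(\mu))$. This is a finite-rank element of $\mathcal W^r_v$, and

$$\alpha_\lambda(S)=\alpha_\lambda(S_0)(I-t\pi(\mu)).$$

Since $I-t\pi(\mu)$ is invertible on $L^2$, the operator $S$ also generates a Gabor g-frame.

We have $\|\phi_y\|_{M^\infty_{1/v}}\lesssim1/v(y)$ and $v(k\mu)\ge t^{2|k|}$. So, for each $z$, the series

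$$f_z=\sum_{k\in\mathbb Z}t^k\pi(\mu)^k\phi_z$$

converges absolutely in $M^\infty_{1/v}$. Telescoping gives $\alpha_\lambda(S)f_z=0$ for all λ.

As a function of $z$, $\langle f_z,\phi_z\rangle$ is an absolutely convergent trigonometric series with constant term $1$. So some $f_z$ is nonzero, and (1) fails for $p=\infty$, $m=1/v$. ∎

## 6. Proof of Theorem A

Here $K_v=\{0\}$. The equivalence (1) follows from Theorem B(a).

**Part (a).** Let $g_j=S^*\xi_j$. For $J\subset\mathbb N$, let $\Pi_J$ be the projection onto the closed span of $\{\xi_j:j\in J\}$.

By dominated convergence, $\Theta_{(I-\Pi_{[M]})S}\to0$ in $L^1$ as $M\to\infty$. By Proposition 4(a), the upper g-frame bound of $(I-\Pi_{[M]})S$ tends to zero. So for some $M$ the system $\{\pi(\lambda)g_j\}_{\lambda\in\Lambda,\,j\in[M]}$ is a frame.

For a selection $J$, put $T^J_\lambda=\Pi_{J_\lambda}S\pi(\lambda)^*$. Then

$$\|T^J_\lambda f\|_2^2=\sum_{j\in J_\lambda}|\langle f,\pi(\lambda)g_j\rangle|^2=\sum_{j\in J_\lambda}|\langle\alpha_\lambda(S)f,\pi(\lambda)\xi_j\rangle|^2.$$

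By the proof of Theorem C, all good selections have a common lower frame bound. By Proposition 4(c), they all satisfy (11) with the same $C$ and $R$.

At a given point $z$, the inequality (11) involves only the sets $J_\lambda$ with $|\lambda-z|\le R$. Proposition 2 supplies a periodic selection $J^*$ that agrees with some good selection on every such ball. Hence $J^*$ satisfies (11) at every $z$. Taking the supremum over $z$ gives

$$\|Vf\|_\infty\lesssim\sup_\lambda\|T^{J^*}_\lambda f\|_2\qquad(f\in L^2).$$

Proposition 4(b), with $q=\infty$, now proves (a).

**Part (b).** We dilate the lattice, as in [15], and then count dimensions, as in [21].

Absorb $\pi(\lambda)$ into $B_\lambda$. Suppose that $T_\lambda=B_\lambda S\pi(\lambda)^*$ satisfies the lower $L^2$ bound and that $\operatorname{rank}B_\lambda\le N-1$. Then (11) holds. Put

$$\omega(y)=\int\|S(\pi(y)^*-I)\phi_z\|_2\,dz.$$

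By (10) and dominated convergence, $\omega(y)\to0$ as $y\to0$.

For $s>1$ let $T'_\lambda=B_\lambda S\pi(s\lambda)^*$. Given $f\in L^2$ and $z\in\mathbb R^n$, put $h=\pi((s-1)z)^*f$. Then $|Vh(z)|=|Vf(sz)|$. With $y=(s-1)(z-\lambda)$, we also have

$$\|T_\lambda h\|_2=\|B_\lambda S\pi(y)^*\pi(s\lambda)^*f\|_2\le\|T'_\lambda f\|_2+\omega(y)\|Vf\|_\infty.$$

Fix $s>1$ so that $C\omega(y)\le1/4$ whenever $|y|\le(s-1)R$. Apply (11) to $h$ at $z$, and take the supremum over $z$. This gives

$$\|Vf\|_\infty\le2C\sup_\lambda\|T'_\lambda f\|_2.$$

By Proposition 4(b), applied on $s\Lambda$, the family $(T'_\lambda)$ is a g-frame for $L^2$. Let $\mathfrak S=\sum_\lambda T_\lambda'^*T'_\lambda$ be its frame operator.

Let $H$ be the span of the ranges of $\mathfrak S^{-1}T_\lambda'^*$ with $|s\lambda|\le\rho+\rho_0$. We have $\phi_z=\sum_\lambda\mathfrak S^{-1}T_\lambda'^*T'_\lambda\phi_z$, and the synthesis operator is bounded. So for $|z|\le\rho$,

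$$\operatorname{dist}(\phi_z,H)^2\lesssim\sum_{|s\lambda-z|>\rho_0}\Theta_S(z-s\lambda)^2.$$

Given $\delta>0$, use (10) to choose $\rho_0$, independent of ρ and $z$, so that $\operatorname{dist}(\phi_z,H)^2\le\delta$. Then

$$(N-1)\,\#\{\lambda:|s\lambda|\le\rho+\rho_0\}\ge\dim H=\int\|P_H\phi_z\|_2^2\,dz\ge(1-\delta)\operatorname{vol}\{|z|\le\rho\}.$$

Let $\rho\to\infty$ and then $\delta\to0$. We obtain $N-1\ge s^n|\Lambda|>|\Lambda|$, which contradicts $N-1=\lfloor|\Lambda|\rfloor$. ∎
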